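# A short proof of uniform separation through intermediate points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gröhn and Nicolau proved that a separated sequence in the unit disc is uniformly separated if every hyperbolic segment joining two of its points meets a fixed sequence whose separated subsequences are uniformly separated. We give a short proof, with an explicit bound. We show that each cell of a suitable Voronoi diagram contains at most three of the points being counted, and then integrate the resulting inequality.

## 1. Introduction

Let $\rho(z,w)=|z-w|/|1-\bar z w|$ be the pseudo-hyperbolic metric on the unit disc $\mathbb D$, and let $\langle z,w\rangle$ be the closed hyperbolic segment joining $z$ and $w$. A sequence $S$ is *$\delta$-separated* if any two of its terms are at $\rho$-distance at least $\delta$. It is *separated* if this holds for some $\delta\in(0,1)$, in which case we regard it as a set. It is *uniformly separated* if
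$$
\eta(S):=\inf_{s\in S}\ \prod_{s'\in S\setminus\{s\}}\rho(s,s')>0 .
$$

**Theorem 1** (Gröhn–Nicolau [1, Theorem 1]). *Let $Z$ be a separated sequence in $\mathbb D$. Suppose that there is a sequence $\Lambda\subset\mathbb D$ such that*

*(i) $\langle z,w\rangle$ contains a point of $\Lambda$ for all distinct $z,w\in Z$;*

*(ii) every separated subsequence of $\Lambda$ is uniformly separated.*

*Then $Z$ is uniformly separated.*

**Previous work.** Gröhn and Nicolau applied this theorem to the equation $f''+Af=0$ with $A$ analytic in $\mathbb D$. They showed that non-trivial solutions have uniformly separated zeros whenever $|A(z)|^p(1-|z|^2)^{2p-1}\,dx\,dy$ is a Carleson measure for some $p>0$. The case $p=1$ is due to Gröhn, Nicolau and Rättyä [2], and the case $p=2$ is used in [3, 4].

The only proof of Theorem 1 that I know of is the original one in [1]. It passes to sparse subsequences and uses three geometric lemmas, one of which is an inductive partition of arcs with four cases. A second induction then constructs, for each Carleson square, generations of intermediate points that together form a union of two separated sequences.

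**What is new.** We replace that construction by one counting lemma and one integration. There are no Carleson squares, dyadic decompositions or generations, and nothing from [1] is used. The argument also gives a quantitative statement. Write
$$
\Sigma_S(a)=\sum_{s\in S}\bigl(1-\rho(a,s)\bigr),\qquad a\in\mathbb D .
$$
Say that a set $G$ *$\varepsilon$-blocks* a set $F$ if, for all distinct $z,w\in F$, there are $\xi\in\langle z,w\rangle$ and $g\in G$ with $\rho(\xi,g)<\varepsilon$.

**Theorem 2.** *Let $0<\delta<1$, let $Z$ be $\delta$-separated, and let $\Gamma$ be a separated set that $\delta/8$-blocks $Z$. Then*
$$
\Sigma_Z(a)\le 1+4\,\Sigma_\Gamma(a)\qquad\text{for all }a\in\mathbb D. \tag{1}
$$
*If $\Gamma$ is uniformly separated, then so is $Z$, and $\eta(Z)\ge(\eta(\Gamma)/4)^{8/\delta}$.*

## 2. Standard facts

Automorphisms of $\mathbb D$ preserve $\rho$ and hyperbolic segments. A set is *convex* if it contains the hyperbolic segment joining any two of its points. The discs $\{|z|\le r\}$ and the closed hyperbolic half-planes are convex. For $g\ne h$, the set $\{z:\rho(z,g)\le\rho(z,h)\}$ is a closed hyperbolic half-plane, bounded by the perpendicular bisector of $\langle g,h\rangle$.

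We also use two classical estimates (see [5, Chapters I, VI and VII] for background). The first says that nearby points are comparably far from the boundary:
$$
\rho(\xi,g)\le\tfrac18\quad\Longrightarrow\quad 1-|g|\ge\tfrac34\,(1-|\xi|). \tag{2}
$$
The second is the invariant form of Carleson's condition for a uniformly separated set $S$:
$$
\Sigma_S(a)\le 2\log\frac{4}{\eta(S)}\qquad\text{for all }a\in\mathbb D. \tag{3}
$$
Both are proved with these constants in the appendix.

## 3. The proof

**Lemma.** *Let $0<\delta<1$. If a finite set $G$ $\delta/8$-blocks a $\delta$-separated set $F$, then $\#F\le 1+3\,\#G$.*

*Proof.* If $G$ is empty, then $\#F\le1$. Otherwise $\mathbb D$ is covered by the Voronoi cells
$$
V_g=\{\zeta\in\mathbb D:\ \rho(\zeta,g)\le\rho(\zeta,h)\text{ for all }h\in G\},\qquad g\in G.
$$
These are convex, being intersections of half-planes. It suffices to show that no cell contains four points of $F$.

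Suppose that $V_g$ does. After an automorphism we may assume that $g=0$. By separation, at most one of the four points has modulus less than $\delta/2$. So three of them have modulus at least $\delta/2$, and two of these three, say $z$ and $w$, subtend an angle of at most $2\pi/3$ at the origin. After a rotation their arguments lie in $[-\pi/3,\pi/3]$, so their real parts are at least $\delta/4$. Hence both belong to
$$
H=\Bigl\{\zeta\in\mathbb D:\ \operatorname{Re}\zeta\ge\tfrac{\delta}{8}\,(1+|\zeta|^2)\Bigr\}.
$$
This is a hyperbolic half-plane, because the circle $|\zeta-4/\delta|^2=(4/\delta)^2-1$ that bounds it is orthogonal to the unit circle.

By convexity, $\langle z,w\rangle\subset V_0\cap H$. Thus every $\xi\in\langle z,w\rangle$ and every $h\in G$ satisfy
$$
\rho(\xi,h)\ge\rho(\xi,0)=|\xi|\ge\operatorname{Re}\xi\ge\delta/8 .
$$
This contradicts the assumption that $G$ $\delta/8$-blocks $F$. ∎

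*Proof of Theorem 2.* The hypotheses are invariant under automorphisms, so it suffices to prove (1) for $a=0$. For a separated set $S$ and $0<t<1$, put
$$
S_t=\{s\in S:\ 1-|s|\ge t\}.
$$
This set is finite, and $\Sigma_S(0)=\sum_{s\in S}(1-|s|)=\int_0^1\#S_t\,dt$.

A segment joining two points of $Z_t$ stays in the convex disc $\{1-|\zeta|\ge t\}$. By (2), any point of $\Gamma$ within distance $\delta/8$ of this segment belongs to $\Gamma_{3t/4}$. So $\Gamma_{3t/4}$ $\delta/8$-blocks $Z_t$, and the Lemma gives
$$
\#Z_t\le 1+3\,\#\Gamma_{3t/4}. \tag{4}
$$
Integrating over $0<t<1$, we obtain (1):
$$
\Sigma_Z(0)\le 1+4\int_0^{3/4}\#\Gamma_u\,du\le 1+4\,\Sigma_\Gamma(0).
$$

Now let $\Gamma$ be uniformly separated, and let $a\in Z$. The term $z=a$ contributes $1$ to $\Sigma_Z(a)$. Since $\log(1/x)\le(1-x)/\delta$ for $\delta\le x\le1$, estimates (1) and (3) give
$$
\sum_{z\in Z\setminus\{a\}}\log\frac1{\rho(a,z)}
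\le\frac{\Sigma_Z(a)-1}{\delta}
\le\frac4\delta\,\Sigma_\Gamma(a)
\le\frac8\delta\log\frac4{\eta(\Gamma)} .
$$
This is the asserted bound for $\eta(Z)$. ∎

*Proof of Theorem 1.* Let $Z$ be $\delta$-separated, with $0<\delta<1$. Go through $\Lambda$ in order, keeping a term exactly when its distance from every previously kept term is at least $\delta/8$. The resulting subsequence $\Gamma$ is separated. It is therefore uniformly separated by (ii), or trivially so if it is finite.

Every term of $\Lambda$ is at distance less than $\delta/8$ from some point of $\Gamma$. By (i), $\Gamma$ $\delta/8$-blocks $Z$. Theorem 2 now shows that $Z$ is uniformly separated. ∎

## 4. Remarks

**Why no generations are needed.** Most of the work in [1] goes into keeping apart the intermediate points chosen at different scales. In (4), a point $g\in\Gamma$ may be reused at every scale $t\le\frac43(1-|g|)$. After integration, all these uses together cost at most $4(1-|g|)$, a fixed multiple of the weight of $g$.

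**Other exponents.** Multiplying (4) by $pt^{p-1}$ before integrating gives, for all $p>0$ and $a\in\mathbb D$,
$$
\sum_{z\in Z}\bigl(1-\rho(a,z)\bigr)^p\le 1+3\left(\tfrac43\right)^p\sum_{g\in\Gamma}\bigl(1-\rho(a,g)\bigr)^p .
$$

**Sources of the ideas.** The fact that a segment comes no closer to the boundary than its endpoints do is also used in [1]. Bounding the number of mutually invisible points by means of a convex cover is a standard idea in combinatorial geometry; see, for example, [6].

## Appendix: proofs of the classical estimates

*Proof of (2).* We may assume that $|g|\ge|\xi|$. Apply the triangle inequality for the hyperbolic distance $\log\frac{1+\rho}{1-\rho}$ to the points $0,\xi,g$. It gives
$$
\frac{1+|g|}{1-|g|}\le\frac97\cdot\frac{1+|\xi|}{1-|\xi|}.
$$
Hence $1-|g|\ge\frac79(1-|\xi|)\ge\frac34(1-|\xi|)$. ∎

*Proof of (3).* Passing to a subset does not decrease $\eta$, so we may assume that $S$ is finite and non-empty. Put $\eta=\eta(S)$. Let $B$ be the Blaschke product with zero set $S$, and let $B_s$ be the one with zero set $S\setminus\{s\}$. The Schwarz–Pick lemma and the triangle inequality for $\rho$ give
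$$
|B_s(z)|\ge|B_s(s)|-\rho(z,s)\ge\eta/2\qquad\text{on } D_s=\{z:\rho(z,s)\le\eta/2\}.
$$

If $a\in D_s$ for some $s$, then the inequality $1-x\le\log(1/x)$ gives
$$
\Sigma_S(a)\le 1+\log\frac1{|B_s(a)|}\le1+\log\frac2\eta .
$$

Otherwise $a$ lies in the open set $\Omega=\mathbb D\setminus\bigcup_{s}D_s$, where $B$ has no zeros. We have $|B|=1$ on the unit circle and $|B|=\frac\eta2|B_s|\ge\eta^2/4$ on each circle $\partial D_s$. The maximum principle for $1/B$ on $\Omega$ gives $|B(a)|\ge\eta^2/4$, and therefore
$$
\Sigma_S(a)\le\log\frac1{|B(a)|}\le2\log\frac2\eta .
$$
Both bounds are at most $2\log(4/\eta)$. ∎

## References

1. J. Gröhn and A. Nicolau, *Uniform separation through intermediate points*, arXiv:1501.06702.
2. J. Gröhn, A. Nicolau and J. Rättyä, *Mean growth and geometric zero distribution of solutions of linear differential equations*, arXiv:1410.2777.
3. J. Gröhn, *Solutions of complex differential equation having zeros on pre-given sequences*, arXiv:1702.01585.
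4. J. Gröhn, *Factorization of solutions of linear differential equations*, arXiv:2501.09508.
5. J. B. Garnett, *Bounded Analytic Functions*, revised first edition, Graduate Texts in Mathematics 236, Springer, New York, 2007.
6. J. Cibulka, M. Korbelář, J. Kynčl, V. Mészáros, R. Stolař and P. Valtr, *On three measures of non-convexity*, arXiv:1410.0407.
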